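\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\desc}{desc}

\begin{document}
\title{A simple proof of the upper bound for traceability codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traceability codes protect digital content by ensuring that every codeword nearest to a pirate copy belongs to a traitor. Shangguan, Ma and Ge proved that a $q$-ary 3-traceability code of length $N$ has at most $cq^{\lceil N/9\rceil}$ codewords, with $c$ independent of $q$. Recently Chen used the Erd\H{o}s--Rado sunflower lemma to obtain the exponent $\lceil N/t^2\rceil$ for every strength $t$, with a constant of size $N^{\Theta(N)}$ for fixed $t$.

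In this paper we give a short proof for every $t$ which needs neither sunflowers nor a case analysis. It uses the pigeonhole principle once and the definition of traceability twice. It also gives a better constant: a $q$-ary $t$-traceability code of length $N$ has at most $(t+2)^Nq^{\lceil N/t^2\rceil}$ codewords.
\end{abstract}

\section{Introduction}

Traceability codes go back to the work of Chor, Fiat and Naor \cite{CFN} on traitor tracing. A distributor gives each user a codeword, and a coalition of at most $t$ users may forge a new word by mixing the symbols they hold. The distributor responds by accusing the owner of a codeword nearest to the forgery, and the code must guarantee that this user is guilty. Staddon, Stinson and Wei \cite{SSW} compare this requirement with the weaker frameproof and parent-identifying properties.

Let $F$ be an alphabet with $q$ symbols and write $[N]=\{1,\ldots,N\}$. A $q$-ary code of length $N$ is a set $\C\subseteq F^N$. For $D\subseteq\C$ and $i\in[N]$, let $\desc_i(D)=\{y_i:y\in D\}$. The \emph{descendants} of $D$ are the words in
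$$\desc(D)=\desc_1(D)\times\cdots\times\desc_N(D).$$
We write $d(x,y)$ for the Hamming distance, $d(\C)$ for the least distance between two distinct codewords, and
$$d(x,D)=|\{i\in[N]:x_i\notin\desc_i(D)\}|$$
for the number of coordinates at which $x$ differs from every member of $D$.

\begin{definition}\label{def}
Let $t\ge2$. A code $\C$ is a $t$-traceability code ($t$-TA code) if, whenever $D\subseteq\C$, $|D|\le t$, $w\in\desc(D)$ and $z\in\C\setminus D$, some $y\in D$ satisfies $d(w,y)<d(w,z)$.
\end{definition}

Clearly a subset of a $t$-TA code is again a $t$-TA code. The basic extremal problem is to estimate $M_{TA}(N,q,t)$, the largest size of a $q$-ary $t$-TA code of length $N$. One may fix $N$ and let $q$ grow, in which case the exponent of $q$ is what matters, or fix $q$ and let $N$ grow, in which case the coefficient matters too.

Shangguan, Ma and Ge \cite{SMG} proved upper bounds for three classes of codes. Our subject is the principal one, their bound for 3-traceability codes. We prove it simply, for all strengths at once and with a smaller coefficient. Section II recalls the earlier bounds and then states and proves ours. Section III records a consequence for long codes and two open problems.

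\section{Traceability codes}

Codes of large minimum distance are traceability codes \cite{CFN,SSW}, and in this way Reed--Solomon codes give $M_{TA}(N,q,t)\ge q^{\lceil N/t^2\rceil}$ for prime powers $q\ge N$. Blackburn, Etzion and Ng \cite{BEN} showed that this exponent cannot be improved for $t=2$, and asked about the other strengths.

\begin{question}[\cite{BEN}]\label{q}
Is $M_{TA}(N,q,t)/q^{\lceil N/t^2\rceil}$ bounded by a function of $N$ and $t$ alone?
\end{question}

The next case was settled by Shangguan, Ma and Ge.

\begin{theorem}[\cite{SMG}]\label{smg}
For every $N$ there is a constant $c$ such that $M_{TA}(N,q,3)\le cq^{\lceil N/9\rceil}$ for all $q$.
\end{theorem}

Their proof raises the minimum distance one unit at a time. It distinguishes several ranges of the distance and several ways in which three traitors can agree, and it gives $c=N8^N$ when $9\mid N$. Chang and Hsu \cite{CH} then treated $t=4$. Finally Chen answered Question \ref{q} in full, by the simplest previous argument known to us.

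\begin{theorem}[\cite{Chen}]\label{chen}
Let $t\ge2$, $s=\lceil N/t^2\rceil$ and $k=N-s$. Then $M_{TA}(N,q,t)\le\binom Ns\,k!\,((t-1)k+1)^k\,q^s$.
\end{theorem}

Chen applies the sunflower lemma \cite{ER} to find a codeword each of whose restrictions to $s$ coordinates lies in the kernel of a large sunflower through that codeword. He then selects $t$ of these sunflowers, and from them $t$ traitors with disjoint petals. We will see that none of this structure is needed, and that the sunflower factor $k!((t-1)k+1)^k$ can be replaced by $(t+1)^k$.

\begin{theorem}\label{main}
Let $N,q\ge1$, $t\ge2$ and $s=\lceil N/t^2\rceil$. Then
$$M_{TA}(N,q,t)\le\binom Ns(t+1)^{N-s}q^s\le(t+2)^Nq^s.$$
In particular, Theorem \ref{smg} holds with $c=5^N$.
\end{theorem}

The proof quotes no earlier result, but it borrows several ideas. Deleting codewords with rare patterns is standard \cite{AS,BEN,SMG}. From \cite{SMG}, which builds on \cite{BEN}, we take the plan of starting with a closest pair, exploiting the symmetry of that pair, and finding further traitors by counting among the codewords with a given pattern. The allocation of coordinates that produces the number $t^2$ is essentially that of Gu and Miao \cite{GM} for set systems and of Chen \cite{Chen} for codes.

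Two devices make the proof short. First, the further traitors are chosen simultaneously, so as to hold as many symbols as possible. Second, we make no attempt to control their agreements with the closest pair. If these agreements prevent one member of the pair from being framed, then the same forged word frames the other.

\subsection{Proof of Theorem \ref{main}}

A \emph{pattern} is an $s$-subset $I$ of $[N]$ together with a symbol for each coordinate of $I$. It \emph{occurs} in a word if the word has these symbols on $I$. There are $\binom Nsq^s$ patterns.

\begin{lemma}\label{rare}
In every nonempty $t$-TA code $\C$ of length $N$, some pattern occurs in at least one and at most $(t+1)^{N-s}$ codewords.
\end{lemma}

\begin{proof}
Suppose not. Then two codewords share a pattern, so $\delta=d(\C)$ satisfies $1\le\delta\le N-s\le(t^2-1)s$. Put $r=\lceil\delta/(t+1)\rceil$. Fix codewords $y^0,y^1$ at distance $\delta$, and a set $S$ of $r$ coordinates at which they differ. Since $r\le(t-1)s$, we can cover $S$ by $s$-subsets $S_2,\ldots,S_t$ of $[N]$.

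\smallskip
{\bf Step 1: the traitors.} Choose codewords $y^2,\ldots,y^t$, with $y^j$ equal to $y^0$ on $S_j$, so as to maximize
$$\sum_{i=1}^N|\{y^0_i,y^1_i,\ldots,y^t_i\}|.$$
For $0\le j\le t$ let $D_j=\{y^l:l\ne j\}$, and call a coordinate $i$ \emph{private} to $y^j$ if $y^j_i\notin\desc_i(D_j)$. We claim that each of $y^2,\ldots,y^t$ has at least $\delta$ private coordinates.

Fix $j\ge2$. The sum above equals $d(y^j,D_j)+\sum_i|\desc_i(D_j)|$, so $y^j$ maximizes $d(y,D_j)$ among the codewords $y$ equal to $y^0$ on $S_j$. By assumption there are more than $(t+1)^{N-s}$ such $y$. In each of them, replace every symbol $y_i\notin\desc_i(D_j)$ by a blank. The results are identical on $S_j$ and take at most $t+1$ values at each other coordinate, so two distinct codewords $y,y'$ give the same result. They can differ only at the blanks, whence
$$\delta\le d(y,y')\le d(y,D_j)\le d(y^j,D_j).$$
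This proves the claim. In particular, $y^0,\ldots,y^t$ are distinct.

\smallskip
{\bf Step 2: the forged word.} Let $P$ be the set of coordinates outside $S$ that are private to $y^1$. Take $E\subseteq P$ of size $\min\{|P|,(t-1)r\}$ and split it into possibly empty parts $E_2,\ldots,E_t$ of size at most $r$. Define $w$ by
$$w_i=\begin{cases}
y^0_i&\text{if }i\in S,\\
y^j_i&\text{if }i\in E_j,\ 2\le j\le t,\\
y^1_i&\text{otherwise.}
\end{cases}$$
The word $w$ differs from $y^1$ exactly on $S\cup E$. It agrees with $y^0$ on $S$ and wherever $y^1$ does. For $j\ge2$, it differs from $y^j$ at every private coordinate of $y^j$ outside $E_j$. Hence
\begin{equation}\label{dist}
d(w,y^1)=r+|E|,\qquad d(w,y^0)\le\delta-r\le d(w,y^j)\quad(2\le j\le t).
\end{equation}

As $S_2,\ldots,S_t$ cover $S$, we have $w\in\desc(D_0)$. So some member of $D_0$ is strictly closer to $w$ than $y^0$ is, and by \eqref{dist} this member can only be $y^1$. Thus $r+|E|<\delta-r\le tr$, which forces $E=P$. Now $w$ copies $y^1$ only at coordinates that are not private to $y^1$, so $w\in\desc(D_1)$. But $y^1\notin D_1$ is closer to $w$ than $y^0$ is, and hence by \eqref{dist} closer than every member of $D_1$. This contradicts Definition \ref{def}.
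\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Start with any $t$-TA code. While codewords remain, apply Lemma \ref{rare} to the remaining code and delete all codewords in which the resulting pattern occurs. Each round deletes at most $(t+1)^{N-s}$ codewords and no pattern is used twice, so the code had at most $\binom Nsq^s(t+1)^{N-s}$ codewords. Finally, $\binom Ns(t+1)^{N-s}$ is one term in the binomial expansion of $(1+(t+1))^N$.
\end{proof}

\section{Concluding remarks}

We have given an elementary proof of Theorem \ref{smg} and of its extension to every strength. Since the coefficient in Theorem \ref{main} is only exponential in $N$, the bound is also informative for long codes. To see this, choose words greedily so that any two agree in fewer than $s=\lceil N/t^2\rceil$ coordinates, as in the Gilbert--Varshamov bound. Each choice excludes at most $\binom Nsq^{N-s}$ words, so we obtain at least $2^{-N}q^s$ codewords. They form a $t$-TA code by the usual argument \cite{CFN,SSW}: a descendant agrees with some traitor in at least $N/t$ coordinates, and with any codeword outside the coalition in at most $t(s-1)<N/t$. Therefore
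$$\frac1{t^2}-\log_q2\ \le\ \limsup_{N\to\infty}\frac{\log_qM_{TA}(N,q,t)}{N}\ \le\ \frac1{t^2}+\log_q(t+2)$$
for all $q\ge2$, and the best asymptotic rate of $q$-ary $t$-TA codes tends to $1/t^2$ as $q\to\infty$. Theorem \ref{chen} does not give this, since for fixed $q$ and large $N$ its bound exceeds $q^N$.

We leave two problems open. The first is whether the coefficient in Theorem \ref{main} can be made independent of $N$, as it can in the corresponding bound for parent-identifying codes \cite{AS}. The second, posed in \cite{Chen}, is to determine $\limsup_{q\to\infty}M_{TA}(N,q,t)/q^s$ for fixed $N$ and $t$.

\end{document}
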